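\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\SO}{\mathbb{SO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\gs}{\mathrm{gs}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hPsi}{\widehat\Psi}
\newcommand{\bPsi}{\overline\Psi}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
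\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\image}{image}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp mutual information estimates in quadratic estimation problems\\
with arbitrary priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Group synchronization and low-rank matrix factorization are Bayesian problems
with quadratic observations, whose mutual information can be approximated
through a linear Gaussian model. Yang, Wee, and Fan quantified this
approximation for Haar priors on compact groups. We prove a comparison that
contains theirs and holds for every compactly supported prior. It keeps the
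potential of the linear model random, and its error is the metric entropy of
the overlaps divided by $N$, in place of the square root of this ratio.
For group synchronization, we show that the replica potential is maximized at
scalar matrices, as they conjectured, and we find the exact order of the error
in the replica formula. This order is $N^{-1/2}$ at every first-order
transition. At almost every signal strength, it is $(\log N)/N$ if a continuous
symmetry is broken and $1/N$ otherwise. For matrix factorization with bounded
centered i.i.d.\ entries, we prove the rank-one replica formula for all ranks
$M=o(N)$. This was conjectured by Barbier, Ko, and Rahman, who treated
$M=o(\sqrt{\log N})$ under additional hypotheses.
\end{abstract}

\section{Introduction}\label{sec:intro}

When a signal matrix $X$ is seen through noisy entries of $XX^\top$, the mutual
information is often given to leading order by a replica formula, an
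optimization over a simpler model whose observations are linear in $X$
\cite{KXZ16,LM19,BM19,Ree20}. Two examples guide this paper:

\begin{itemize}
\item \emph{Group synchronization} asks for $N$ elements $g_1,\ldots,g_N$ of a
compact group, given noisy representations of the products $g_ig_j^{-1}$
\cite{PWBM18}.
\item \emph{Matrix factorization of growing rank} asks for an $N\times M$
matrix $U$ with i.i.d.\ entries, given a noisy version of $UU^\top$, where $M$
increases with $N$ \cite{PBM23,BKR26}.
\end{itemize}

Yang, Wee, and Fan \cite{YWF25} studied a general class of such problems, in
which the signal is a function of a Haar-distributed group element. Their main
result, \cite[Theorem 2.2]{YWF25}, states that the free energy is the maximum of
a potential $\Psi$ over positive-semidefinite overlaps, up to an error whose
leading term is $D\sqrt{(\log|\cM|)/N}$. Here $\cM$ is a cover of the set of
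overlaps and $D$ is the radius of that set. For synchronization, this yields a
matrix-valued replica formula with error $O(\sqrt{(\log N)/N})$. We strengthen
these results as follows.

\begin{enumerate}
\item For an arbitrary compactly supported prior, we prove
\[
\sup_q \E\,\hPsi(q)\;\le\;\cF\;\le\;\E\max_{m\in\cM}\hPsi(|m|)
+\frac{\log|\cM|}{N}+\frac{\epsilon^2}{2},
\]
where $\cF$ is the free energy, $\hPsi$ is the potential before averaging over
signal and noise, and $\epsilon$ is the radius of the cover
(Theorem~\ref{thm:main}). Any error beyond the last two terms thus comes from
exchanging an expectation and a maximum in the linear model. We deduce a replica
formula that needs no symmetry, independence, or concentration assumption on the
prior, and we recover \cite[Theorem 2.2]{YWF25} in its full generality. For
product priors, the error is always $O(N^{-1/2})$, and it is $O((\log N)/N)$
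when the maximizer is nondegenerate.

\item For synchronization over any compact group, with any number of channels,
we reduce the replica formula to one scalar per channel. This proves the
conjecture in \cite[Remark 3.8]{YWF25}. We also give matching upper and lower
bounds on the error of the formula, at all first-order transitions and at almost
all signal strengths (Theorem~\ref{thm:GSrates}).

\item For factorization with bounded centered i.i.d.\ entries, we show that the
normalized mutual information is within $O(\sqrt{(M/N)\log(eN/M)})$ of the
rank-one formula (Theorem~\ref{thm:rank}). The formula therefore holds whenever
$M=o(N)$, and this range is optimal.
\end{enumerate}

Section~\ref{sec:general} contains the general results, and
Sections~\ref{sec:GS} and~\ref{sec:rank} treat the two examples. The proofs are
in the appendices.

\subsection{Further related literature}

\paragraph{Interpolation and finite-size errors.}
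Our lower bound on the free energy is Guerra's interpolation \cite{Gue03}, in the
form of \cite{KXZ16}. Our upper bound starts from the method of El Alaoui and
Krzakala \cite{EK18}, which was extended in \cite{YWF25}. That method
interpolates separately at each overlap with the signal and then takes a union
bound, which is the source of the square-root error. We instead interpolate
once, treating the overlap as an extra spin and using one Gaussian field for all
of its values. The resulting covariance inequality is of the type used by Gordon
\cite{Gor85}. To pass from an overlap $m$ to $|m|$, we adapt the
Kullback--Leibler argument of \cite[Lemma A.6]{YWF25}, applying it to likelihood
ratios before any expectation is taken.

Formulas for non-product priors were proved in \cite{Ree20,CMX22} under
concentration assumptions on the linear model; those works also cover non-convex
interactions, which we do not. In rank one, El Alaoui, Krzakala, and Jordan
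\cite{EKJ17} computed the $1/N$ correction explicitly, away from phase
transitions, below the reconstruction threshold and also above it for asymmetric
priors. We obtain orders of magnitude rather than constants, but in any fixed
rank and also at first-order transitions.

\paragraph{Scalar overlaps and growing rank.}
A replica formula with scalar overlaps was predicted for synchronization in
\cite{PWBM18}, and proved for abelian groups in \cite{YWF25}. For i.i.d.\
entries, the equivalence of sublinear rank and rank one was predicted in
\cite{PBM23}. Barbier, Ko, and Rahman \cite{BKR26} proved it for
$M=o(\sqrt{\log N})$, assuming that the finite-rank formulas are analytic away
from one common critical point, together with a monotonicity condition on the
scalar MMSE. They also note that \cite{Ree20} gives a matrix-valued formula for
$M=o(N^{1/20})$. Morsi and Rahman \cite{MR26} reformulated the monotonicity
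condition and treated tensors of fixed rank, keeping the analyticity hypothesis.
Our reduction needs neither hypothesis. It integrates the I-MMSE relation
\cite{GSV05,PV06,RPD18} along two paths and compares the estimation errors, in
the spirit of the proof of the entropy power inequality in \cite{VG06}.

\section{General model and results}\label{sec:general}

For matrices, we write $\langle a,b\rangle=\tr a^\top b$, $\|a\|$ for the
Frobenius norm, and $|m|=(m^\top m)^{1/2}$. The notation $q\succeq0$ means that
$q$ is symmetric positive-semidefinite. A standard Gaussian matrix has i.i.d.\
$\mathcal N(0,1)$ entries.

Let $\mu$ be a compactly supported probability measure on $\R^{n\times k}$, and
let $N\ge1$. The signal is $X\sim\mu$, and the observation is
\begin{equation}\label{eq:model}
Y=\frac{1}{\sqrt{2N}}\,XX^\top+Z,
\end{equation}
with $Z\in\R^{n\times n}$ standard Gaussian and independent of $X$. No relation
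between $n$, $k$, and $N$ is assumed. Define the overlap
$Q(x,x')=x^\top x'/N$, its set of values $\image(Q)$ over $x,x'$ in the support
of $\mu$, and $D=\max\{\|m\|:m\in\image(Q)\}$. The free energy is
\begin{equation}\label{eq:F}
\cF=\frac1N\,\E\log\int\exp\Big(\frac{\langle xx^\top,Y\rangle}{\sqrt{2N}}
-\frac{\|xx^\top\|^2}{4N}\Big)\mu(\ud x)
=\frac14\,\E\|Q(X,X)\|^2-\frac1N\,I(X;Y).
\end{equation}

Let $W\in\R^{n\times k}$ be another independent standard Gaussian matrix. For
$b\in\R^{k\times k}$, the density of $Xb+W$ with respect to the law of $W$ is
\[
\Lambda_b(y)=\int\exp\Big(\langle xb,y\rangle-\frac12\|xb\|^2\Big)\mu(\ud x).
\]
For $q\succeq0$, define the \emph{random potential} and its two averages
\[
\hPsi(q)=\frac1N\log\Lambda_{q^{1/2}}\big(Xq^{1/2}+W\big)-\frac14\|q\|^2,
\qquad \bPsi(q)=\E[\hPsi(q)\mid X],\qquad \Psi(q)=\E\,\hPsi(q).
\]
The same pair $(X,W)$ is used for every $q$. The function $\Psi$ is the usual
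replica potential,
\begin{equation}\label{eq:Psi}
\Psi(q)=\frac12\langle q,\E\,Q(X,X)\rangle-\frac14\|q\|^2
-\frac1N\,I\big(X;Xq^{1/2}+W\big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\cM\subset\{m\in\R^{k\times k}:\|m\|\le D\}$ be a finite set such that
every point of $\image(Q)$ is within distance $\epsilon$ of $\cM$. Then
\begin{equation}\label{eq:maina}
\sup_{q\succeq0}\Psi(q)\;\le\;\cF\;\le\;\E\max_{m\in\cM}\hPsi(|m|)
+\frac{\log|\cM|}{N}+\frac{\epsilon^2}{2},
\end{equation}
and
\begin{equation}\label{eq:mainb}
-\frac{\log|\cM|}{N}\;\le\;\cF-\E\max_{m\in\cM}\bPsi(|m|)\;\le\;
D\sqrt{\frac{2\log|\cM|}{N}}+\frac{\log|\cM|}{N}+\frac{\epsilon^2}{2}.
\end{equation}
\end{theorem}

The bound \eqref{eq:maina} is the source of our sharp rates. The bound
\eqref{eq:mainb} is a replica formula for a general prior, in which the overlap
is optimized separately for each realization of the signal.

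\paragraph{Models over compact groups.}
The framework of \cite{YWF25} is stated in terms of abstract bilinear maps. We
recall it and show that it is contained in \eqref{eq:model}.

\begin{assumption}[{\cite[Assumption 2.1]{YWF25}}]\label{ass:YWF}
Let $\cG_N$ be a compact group, $\cH,\cK,\cL$ Euclidean spaces, and
$\phi:\cG_N\to\cH^N$ a continuous map.
\begin{enumerate}[(a)]
\item The bilinear maps $\bullet:\cH^2\to\cK$ and $\otimes:\cH^2\to\cL$ satisfy
$\langle u\bullet v,u'\bullet v'\rangle=\langle u\otimes u',v\otimes v'\rangle$.
\item The map $\iota$ from $\cL$ to operators on $\cH$, defined by
$\langle u,\iota(m)v\rangle=\langle m,u\otimes v\rangle$, is injective. Each
$m\in\cL$ has companions $|m|,|m^\top|\in\cL$ of the same norm as $m$, with
$\iota(|m|)=|\iota(m)|$ and $\iota(|m^\top|)=|\iota(m)^\top|$.
\item The overlap $Q_\phi(G,G')=N^{-1}\sum_i\phi(G)_i\otimes\phi(G')_i$
satisfies $Q_\phi(G,G')=Q_\phi(G'^{-1}G,\mathrm{Id})$.
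\end{enumerate}
\end{assumption}

In that framework, $G_*$ is Haar-distributed and one observes
$\phi(G_*)_i\bullet\phi(G_*)_j+\sqrt N z_{ij}$ for $i<j$, with standard Gaussian
$z_{ij}$. Let $\cF_N$ be $1/N$ times the expected log-likelihood ratio of these
observations against pure noise. For $q\in\cQ=\{q\in\cL:\iota(q)\succeq0\}$, let
$\Psi_N(q)+\|q\|^2/4$ be the same quantity for the observations
$\iota(q)^{1/2}\phi(G_*)_i+z_i$, $i\le N$. Set
$K=\sup_G N^{-1}\sum_i\|\phi(G)_i\bullet\phi(G)_i\|^2$.

\begin{proposition}\label{prop:embed}
Under Assumption~\ref{ass:YWF}, there are a continuous map
$x:\cG_N\to\R^{n\times k}$ and a linear isometry $\sigma$ from $\cL$ into
$\R^{k\times k}$ such that
\[
Q(x(G),x(G'))=\sigma(Q_\phi(G,G')),\qquad \sigma(|m|)=|\sigma(m)|.
\]
If $\mu$ is the law of $x(G_*)$, then $0\le\cF-\cF_N\le K/(4N)$, and
$\bPsi(\sigma(q))=\Psi_N(q)$ almost surely for each $q\in\cQ$.
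\end{proposition}

Take any $\epsilon$-cover $\cM\subset\cL$ of $\image(Q_\phi)$, project it onto
the ball of radius $D$, and apply Theorem~\ref{thm:main} to its image under
$\sigma$. This gives
\[
-\frac{K}{4N}\le\cF_N-\sup_{q\in\cQ}\Psi_N(q)\le
D\sqrt{\frac{2\log|\cM|}{N}}+\frac{\log|\cM|}{N}+\frac{\epsilon^2}{2},
\]
which is \cite[Theorem 2.2]{YWF25}. Thus that theorem is the case of
\eqref{eq:mainb} in which $\bPsi$ is non-random.

\paragraph{Product priors.}
Suppose now that $X$ is a stack of $N$ i.i.d.\ blocks
$X_1,\ldots,X_N\in\R^{r\times k}$, whose common law is fixed and compactly
supported. Then $\Psi$ does not depend on $N$, and it attains its maximum by
\eqref{eq:Psi}. We call a maximizer $q_*$ \emph{nondegenerate} if
$\Psi(q)\le\Psi(q_*)-c\|q-q_*\|^2$ for some $c>0$ and all $q\succeq0$. Constants
$C,c>0$ may depend on the law of $X_1$ but not on $N$.

\begin{theorem}\label{thm:product}
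For a product prior, let $\Delta_N=\cF-\max_{q\succeq0}\Psi(q)$.
\begin{enumerate}[(a)]
\item $0\le\Delta_N\le CN^{-1/2}$. If the maximizer of $\Psi$ is unique, then
$\Delta_N=o(N^{-1/2})$.
\item If $\Psi$ has a nondegenerate maximizer $q_*$, then
$N\Delta_N\le\frac{k(k-1)}{4}\log N+C$. If moreover $q_*=0$, then
$N\Delta_N\le C$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:GSrates} below shows that each of the orders $N^{-1/2}$,
$(\log N)/N$, and $1/N$ occurs.

\paragraph{Reduction to scalar overlaps.}
Our last general result concerns the linear model alone. Let
$\xi=(\xi_1,\ldots,\xi_L)$ be bounded random matrices with any joint law, where
$\xi_\ell$ has $k_\ell$ columns. For $\gamma=(\gamma_1,\ldots,\gamma_L)$ with
$\gamma_\ell\succeq0$ of size $k_\ell\times k_\ell$, observe
$y_\ell=\xi_\ell\gamma_\ell^{1/2}+z_\ell$ with independent standard Gaussian
$z_\ell$. Set
\[
J(\gamma)=I(\xi;y),\qquad
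\sM_\ell(\gamma)=\E\big[(\xi_\ell-\E[\xi_\ell\mid y])^\top
(\xi_\ell-\E[\xi_\ell\mid y])\big].
\]
For $t\in[0,\infty)^L$, write $tI=(t_1I,\ldots,t_LI)$. Let
$\bar k=k_1\cdots k_L$. The \emph{eigenvalue quantiles} of $\gamma$ are the
vectors $t^1,\ldots,t^{\bar k}\in[0,\infty)^L$, where $t^j_\ell$ is the
$\lceil jk_\ell/\bar k\rceil$-th smallest eigenvalue of $\gamma_\ell$. Thus
$(t_\ell^j)_j$ lists each eigenvalue of $\gamma_\ell$ exactly $\bar k/k_\ell$
times, in increasing order.

\begin{theorem}\label{thm:scalar}
Suppose that $\sM_\ell(tI)$ is a multiple of the identity for every $\ell$ and
every $t\in[0,\infty)^L$. Then any $\gamma$ with eigenvalue quantiles
$t^1,\ldots,t^{\bar k}$ satisfies
\[
J(\gamma)\ge\frac{1}{\bar k}\sum_{j=1}^{\bar k}J(t^jI).
\]
\end{theorem}

\section{Group synchronization}\label{sec:GS}

Fix a compact group $\cG$, orthogonal representations
$\phi_\ell:\cG\to\R^{k_\ell\times k_\ell}$, and signal strengths
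$\lambda_\ell>0$, for $\ell=1,\ldots,L$. The signal $G_*=(g_1,\ldots,g_N)$ has
i.i.d.\ Haar entries, and the data $Y$ consist of
\begin{equation}\label{eq:GS}
y_\ell^{(ij)}=\sqrt{\lambda_\ell}\,\phi_\ell(g_i)\phi_\ell(g_j)^\top
+\sqrt N\,z_\ell^{(ij)},\qquad 1\le i<j\le N,\quad 1\le\ell\le L,
\end{equation}
with independent standard Gaussian noise. We take each $\phi_\ell$ to be
real-irreducible and non-trivial. Splitting representations into irreducible
blocks brings any informative model of this kind to that form
\cite[Appendix D.3]{YWF25}.

\subsection{The scalar replica formula}

Let $J$ be as above for $\xi_\ell=\phi_\ell(g)$, with $g$ Haar-distributed. The
replica potential of \cite{YWF25} is the following function of
$q=(q_1,\ldots,q_L)$, $q_\ell\succeq0$:
\begin{equation}\label{eq:Psigs}
\Psi_\gs(q)=\sum_{\ell}\frac{\lambda_\ell}{4}\big(k_\ell-\|q_\ell-I\|^2\big)
-J(\lambda_1q_1,\ldots,\lambda_Lq_L).
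\end{equation}
Write $i(t)=J(tI)$, and define for $s\in[0,\infty)^L$
\[
\cI(s)=i(\lambda_1s_1,\ldots,\lambda_Ls_L)
+\sum_\ell\frac{\lambda_\ell k_\ell}{4}(1-s_\ell)^2
=\sum_\ell\frac{\lambda_\ell k_\ell}{4}-\Psi_\gs(sI).
\]

\begin{theorem}\label{thm:GSscalar}
If $q$ has eigenvalue quantiles $s^1,\ldots,s^{\bar k}$, then
$\Psi_\gs(q)\le\bar k^{-1}\sum_j\Psi_\gs(s^jI)$. Hence $\Psi_\gs$ attains its
maximum at a tuple of scalar matrices, and
\[
\lim_{N\to\infty}\frac1N\,I(G_*;Y)=\min_{s\in[0,\infty)^L}\cI(s).
\]
If $\cI$ has a unique minimizer $s$, then $sI$ is the unique maximizer of
$\Psi_\gs$.
\end{theorem}

When $s$ is unique, \cite[Theorem 3.1(b)]{YWF25} now gives the limit
$k_\ell(1-s_\ell^2)$ for the MMSE in channel $\ell$. Theorem~\ref{thm:GSscalar}
is a global statement: for $\SO(k)$ with $k\ge3$, the potential can have
non-scalar critical points \cite[Proposition B.2]{YWF25}.

\subsection{The exact order of the error}

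We say that $\lambda$ is a \emph{first-order transition} if $\cI$ has more than
one minimizer. We say that $\lambda$ is \emph{regular} if $\cI$ has a minimizer
$s$ with $\cI(s')\ge\cI(s)+c\|s'-s\|^2$ for some $c>0$ and all $s'$. In the
regular case, let $d$ be the dimension of the compact Lie group
\[
\cG^\circ=\big\{\diag\big(\phi_\ell(g):s_\ell>0\big):g\in\cG\big\},
\]
with $d=0$ if $s=0$. Below, $\asymp$ denotes equality up to positive factors
that are bounded above and below uniformly in $N\ge2$.

\begin{theorem}\label{thm:GSrates}
Let $\Delta_N=\min\cI-N^{-1}I(G_*;Y)$.
\begin{enumerate}[(a)]
\item At every first-order transition, $\Delta_N\asymp N^{-1/2}$. At every other
$\lambda$, $0\le\Delta_N=o(N^{-1/2})$.
\item At every regular $\lambda$, $\Delta_N\asymp(1+d\log N)/N$.
\item Lebesgue-almost every $\lambda\in(0,\infty)^L$ is regular.
\end{enumerate}
\end{theorem}

\begin{example}[Angular synchronization]
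Take $L=1$ and the standard representation of $\SO(2)$. Then
$\cI'(s)=\lambda(s-F(\lambda s))$, where $F=1-i'$ is bounded and strictly
concave, with $F(0)=0$ and $F'(0)=1$ \cite[Lemma B.1]{YWF25}. Every
$\lambda\ne1$ is therefore regular. The error has order $1/N$ for $\lambda<1$
and order $(\log N)/N$ for $\lambda>1$.
\end{example}

\begin{example}[A first-order transition for $\SO(3)$]
Take $L=1$ and the standard representation of $\SO(3)$. With $t=\lambda s$,
\[
\cI(s)-\cI(0)=\frac{3t^2}{4\lambda}-\psi(t),\qquad
\psi(t)=\frac{3t}{2}-i(t)=\E[\Lambda\log\Lambda],
\]
where $\Lambda=\E_g\exp(\sqrt t\langle g,z\rangle-3t/2)$ and $z$ is standard
Gaussian. We have $\E\tr g=0$ and $\E(\tr g)^2=\E(\tr g)^3=1$, and three
independent Haar rotations satisfy
$\E\langle g,g'\rangle\langle g',g''\rangle\langle g'',g\rangle=1/3$. Hence
\[
\E(\Lambda-1)^2=\frac{t^2}{2}+\frac{t^3}{6}+O(t^4),\qquad
\E(\Lambda-1)^3=\frac{t^3}{3}+O(t^4).
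\]
Since $x\log x\ge(x-1)+\frac12(x-1)^2-\frac16(x-1)^3$, we get
$\psi(t)\ge t^2/4+t^3/36+O(t^4)$. The ratio $3t^2/(4\psi(t))$ is thus below $3$
for small $t>0$, and it diverges as $t\to\infty$. Its lower limit at $0$ is at
least $3$, because $s=0$ is locally optimal for all $\lambda<3$
\cite[Example 3.5]{YWF25}. So the ratio attains its infimum $\lambda_*<3$ at
some $t_*>0$. At $\lambda=\lambda_*$, both $0$ and $t_*/\lambda_*$ minimize
$\cI$, and the error has order exactly $N^{-1/2}$.
\end{example}

\section{Matrix factorization of sublinear rank}\label{sec:rank}

Let $U\in\R^{N\times M}$ have i.i.d.\ entries with mean $0$ and variance $v$,
bounded in absolute value by $B$. We observe
\[
Y=\sqrt{\lambda/N}\,UU^\top+(Z+Z^\top)/\sqrt2,
\]
with $Z$ standard Gaussian. In this section, let
$i(t)=I(U_{11};\sqrt t\,U_{11}+z)$ with $z\sim\mathcal N(0,1)$.

\begin{theorem}\label{thm:rank}
There is a constant $C$ depending only on $\lambda$ and $B$ such that, for all
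$1\le M\le N$,
\[
\bigg|\frac{I(U;Y)}{NM}-\min_{s\ge0}\Big\{i(\lambda s)
+\frac\lambda4(v-s)^2\Big\}\bigg|\le C\sqrt{\frac MN\log\frac{eN}{M}}.
\]
\end{theorem}

This proves the conjecture stated after \cite[Theorem 2.1]{BKR26}, and it removes
the analyticity and monotonicity hypotheses of that theorem.

\begin{remark}
The condition $M=o(N)$ cannot be weakened. Let $v>0$ and
$0<\lambda\le1/(2B^4)$. Jensen's inequality and Hoeffding's lemma give
$vt/2-i(t)\le\log\E e^{tU_{11}U_{12}}\le B^4t^2/2$, so the minimum above is
$\lambda v^2/4$, attained at $s=0$. If $M/N\to\alpha>0$, then applying the
Gaussian capacity bound to each entry of $Y$ gives
\[
\limsup_{N\to\infty}\frac{I(U;Y)}{NM}\le\frac{\log(1+\alpha\lambda v^2)}{4\alpha}
<\frac{\lambda v^2}{4}.
\]
\end{remark}

\section{Conclusion}

Comparing the quadratic model with a random linear potential removes the need for
symmetry of the prior, and it reduces the study of finite-size errors to the
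linear model. Combined with an inequality for eigenvalue quantiles, this gives
scalar replica formulas for all compact groups and all sublinear ranks, and the
exact order of the error in synchronization at first-order transitions and at
regular signal strengths.

Several questions remain. For non-product priors, such as the permutation prior
of the quadratic assignment model in \cite{YWF25}, the bound \eqref{eq:maina}
applies, but we have not estimated its right side beyond \eqref{eq:mainb}. We do
not determine the order of the error at continuous transitions, or the
coefficient of $\log N$ in Theorem~\ref{thm:GSrates}(b). The rate in
Theorem~\ref{thm:rank} may not be optimal.

\appendix

\section{Proofs for the general model}

We use Gaussian interpolation in the following standard form. Let $\nu$ be a
finite non-zero measure on a compact space, and let $f$ be a continuous function
on it. Let $U,V$ be independent centered Gaussian processes, each linear in
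finitely many Gaussian variables with continuous coefficients, and let $C_U,C_V$
be their covariances. Set
\[
H_t(\omega)=\sqrt t\,U(\omega)+\sqrt{1-t}\,V(\omega)-\frac t2C_U(\omega,\omega)
-\frac{1-t}{2}C_V(\omega,\omega)+tf(\omega),
\]
and $\varphi(t)=\E\log\int e^{H_t}\ud\nu$. Gaussian integration by parts gives,
for $0<t<1$,
\begin{equation}\label{eq:interp}
\varphi'(t)=\E\Big\langle f(\omega)-\frac12(C_U-C_V)(\omega,\omega')\Big\rangle_t,
\end{equation}
where $\langle\cdot\rangle_t$ averages over independent samples $\omega,\omega'$
from the probability measure proportional to $e^{H_t}\ud\nu$. We apply this
conditionally on $X$ and then average over $X$. In both applications,
\[
U(x)=\frac{\langle xx^\top,Z\rangle}{\sqrt{2N}},\qquad
C_U(x,x')=\frac N2\|Q(x,x')\|^2,
\]
so the exponent in \eqref{eq:F} is $U(x)-\frac12C_U(x,x)+C_U(x,X)$.

\subsection{Free energy lower bound}

\begin{lemma}\label{lem:lower}
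For $q\succeq0$, let $\langle\cdot\rangle_t$ average over a sample $x$ from the
posterior law of $X$ given
\[
Y_t=\Big(\sqrt{t/(2N)}\,XX^\top+Z,\ \sqrt{1-t}\,Xq^{1/2}+W\Big).
\]
Then
\begin{equation}\label{eq:sumrule}
\cF=\Psi(q)+\frac14\int_0^1\E\big\langle\|Q(x,X)-q\|^2\big\rangle_t\,\ud t.
\end{equation}
\end{lemma}
\begin{proof}
Take $\omega=x$, $V(x)=\langle xq^{1/2},W\rangle$,
$\nu(\ud x)=e^{C_V(x,X)}\mu(\ud x)$, and $f(x)=(C_U-C_V)(x,X)$. The Gibbs measure
is then the stated posterior. We have $\varphi(1)=N\cF$,
$\varphi(0)=N\Psi(q)+N\|q\|^2/4$, and
\[
(C_U-C_V)(x,x')=\frac N2\big(\|Q(x,x')-q\|^2-\|q\|^2\big).
\]
By Bayes' rule, $(x,x')$ and $(x,X)$ have the same law under
$\E\langle\cdot\rangle_t$. So \eqref{eq:interp} reads
$\varphi'(t)=\frac N4(\E\langle\|Q(x,X)-q\|^2\rangle_t-\|q\|^2)$. Integrate over
$t$.
\end{proof}

\subsection{Free energy upper bound via a common Gaussian field}

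For $m\in\cM$, take a polar decomposition $m=O_m|m|$ with $O_m$ orthogonal, and
set
\[
a_m=|m|^{1/2},\qquad b_m=O_ma_m,\qquad
R_m=\frac{\Lambda_{b_m}(Xa_m+W)}{\Lambda_{a_m}(Xa_m+W)}.
\]
Then $m=b_ma_m$ and $b_m^\top b_m=|m|$. Since $Xa_m+W$ has density
$\Lambda_{a_m}$ and $\Lambda_{b_m}$ is also a density, $\E R_m=1$.

\begin{lemma}\label{lem:upper}
In the setting of Theorem~\ref{thm:main},
\[
N\cF\le\frac{N\epsilon^2}{2}+\E\log\sum_{m\in\cM}e^{N\hPsi(|m|)}R_m.
\]
\end{lemma}
\begin{proof}
Take $\omega=(x,m)$, keep $U(x)$ as above, and set
\[
V(x,m)=\langle xb_m,W\rangle,\qquad f(x,m)=-\frac N4\|m\|^2,\qquad
\nu(\ud x,\{m\})=e^{N\langle m,Q(x,X)\rangle-N\|m\|^2/4}\mu(\ud x).
\]
At $t=1$, the partition function is
\[
\int e^{U(x)-C_U(x,x)/2+C_U(x,X)}\sum_{m\in\cM}e^{-N\|Q(x,X)-m\|^2/2}\,\mu(\ud x).
\]
The inner sum is at least $e^{-N\epsilon^2/2}$, so
$\varphi(1)\ge N\cF-N\epsilon^2/2$. At $t=0$, the identity
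$N\langle m,Q(x,X)\rangle=\langle xb_m,Xa_m\rangle$ shows that the partition
function is
\[
\sum_{m\in\cM}e^{-N\|m\|^2/4}\Lambda_{b_m}(Xa_m+W)
=\sum_{m\in\cM}e^{N\hPsi(|m|)}R_m.
\]
It remains to show that $\varphi'\le0$. For $\omega=(x,m)$ and
$\omega'=(x',m')$, write $Q=Q(x,x')$. Then
\[
(C_V-C_U)(\omega,\omega')=N\langle b_mb_{m'}^\top,Q\rangle-\frac N2\|Q\|^2
\le\frac N2\|b_mb_{m'}^\top\|^2=\frac N2\big\langle|m|,|m'|\big\rangle
\le\frac N4\big(\|m\|^2+\|m'\|^2\big).
\]
The two samples have the same law, so \eqref{eq:interp} gives
\[
\varphi'(t)\le\E\Big\langle-\frac N4\|m\|^2
+\frac N8\big(\|m\|^2+\|m'\|^2\big)\Big\rangle_t=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in \eqref{eq:maina} follows from Lemma~\ref{lem:lower}. The upper
bound follows from Lemma~\ref{lem:upper}, because
$\E\log\sum_mR_m\le\log|\cM|$ by Jensen's inequality.

For $q=|m|$ with $m\in\cM$, and $x$ in the support of $\mu$, we have
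$\|xq^{1/2}\|^2=N\langle q,Q(x,x)\rangle\le ND^2$. Hence $\hPsi(q)$ is
$(D/\sqrt N)$-Lipschitz in $W$. By Gaussian concentration
\cite[Theorem 5.5]{BLM13}, $\hPsi(q)-\bPsi(q)$ is sub-Gaussian given $X$, with
variance factor $D^2/N$. The expected maximum of these variables over $\cM$ is at
most $D\sqrt{2(\log|\cM|)/N}$. This gives the upper bound in \eqref{eq:mainb}.

For the lower bound, let $T=T(X)\in\cM$ maximize $\bPsi(|m|)$, with ties broken
by a fixed order. When $p_\tau=\P[T=\tau]>0$, let $\mu_\tau$ be the law of $X$
given $T=\tau$, and let $\cF_\tau,\Psi_\tau$ be the free energy and potential for
this prior. Since $\mu\ge p_\tau\mu_\tau$, Lemma~\ref{lem:lower} gives
\[
\cF\ge\sum_\tau p_\tau\Big(\cF_\tau+\frac{\log p_\tau}{N}\Big)
\ge\sum_\tau p_\tau\Psi_\tau(|\tau|)-\frac{\log|\cM|}{N}.
\]
The difference $\Psi_\tau(|\tau|)-\E[\hPsi(|\tau|)\mid T=\tau]$ is $1/N$ times
the Kullback--Leibler divergence of the law of $X|\tau|^{1/2}+W$ under $\mu_\tau$
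from its law under $\mu$. It is therefore non-negative, and the last sum is at
least $\E\,\hPsi(|T|)=\E\max_m\bPsi(|m|)$.
\end{proof}

\subsection{Reduction to scalar overlaps}

The matrix I-MMSE relation \cite{PV06,RPD18} states that each $\sM_\ell$ is
continuous and that, along any line segment of positive-semidefinite tuples,
\begin{equation}\label{eq:IMMSE}
\frac{\ud}{\ud\theta}J(\gamma(\theta))
=\frac12\sum_\ell\big\langle\gamma_\ell'(\theta),\sM_\ell(\gamma(\theta))\big\rangle.
\end{equation}
If $\gamma\preceq\tilde\gamma$ in every component, then an observation at
$\tilde\gamma$ is equivalent to independent observations at $\gamma$ and
$\tilde\gamma-\gamma$. Hence $\sM_\ell(\gamma)\succeq\sM_\ell(\tilde\gamma)$.

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
For $t\in[0,\infty)^L$, let $\gamma\wedge t$ be obtained by replacing each
eigenvalue of $\gamma_\ell$ by its minimum with $t_\ell$. Then
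$\gamma\wedge t\preceq tI$. Set $t^0=0$, fix $j\ge1$, and let
$t(\theta)=t^{j-1}+\theta(t^j-t^{j-1})$ for $\theta\in[0,1]$.

Suppose that $t^j_\ell>t^{j-1}_\ell$. Then exactly $(j-1)k_\ell/\bar k$
eigenvalues of $\gamma_\ell$ are less than $t^j_\ell$, and none of these exceeds
$t^{j-1}_\ell$. So the $\ell$-th component of $\gamma\wedge t(\theta)$ is affine
in $\theta$, with derivative $(t^j_\ell-t^{j-1}_\ell)P_\ell$, where $P_\ell$ is
an orthogonal projection of rank $w_jk_\ell$ and $w_j=1-(j-1)/\bar k$. The other
components are constant in $\theta$. By monotonicity and the hypothesis,
\[
\big\langle P_\ell,\sM_\ell(\gamma\wedge t(\theta))\big\rangle
\ge\big\langle P_\ell,\sM_\ell(t(\theta)I)\big\rangle
=w_j\tr\sM_\ell(t(\theta)I).
\]
Integrating \eqref{eq:IMMSE} along both paths gives
\[
J(\gamma\wedge t^j)-J(\gamma\wedge t^{j-1})\ge w_j\big(J(t^jI)-J(t^{j-1}I)\big).
\]
Now sum over $j$. The left side sums to $J(\gamma)$, since
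$\gamma\wedge t^{\bar k}=\gamma$ and $J(0)=0$. The right side sums by parts to
$\bar k^{-1}\sum_jJ(t^jI)$.
\end{proof}

\subsection{Product priors}\label{app:product}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $\cM$ be a maximal $N^{-1/2}$-separated subset of $\image(Q)$. Since $D$ is
bounded uniformly in $N$, we have $\log|\cM|\le C\log(2N)$, and we may take
$\epsilon=N^{-1/2}$. Let $\rho$ be the law of $X_1$, and split $W$ into blocks
$W_i$. For symmetric $a$, set
\[
f_i(a)=\log\int\exp\Big(\langle xa,X_ia+W_i\rangle-\frac12\|xa\|^2\Big)\rho(\ud x),
\qquad \zeta_N(a)=\frac{1}{\sqrt N}\sum_{i=1}^N\big(f_i(a)-\E f_i(a)\big).
\]
For $a\succeq0$, we then have $\hPsi(a^2)=\Psi(a^2)+N^{-1/2}\zeta_N(a)$.

Fix a ball $\mathbb B$ of symmetric matrices, independent of $N$, containing all
$a_m$ and the square roots of all maximizers of $\Psi$. On $\mathbb B$, each
derivative of $f_i$ is bounded by a polynomial in $\|W_i\|$. By independence,
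each derivative of $\zeta_N$ has second moment bounded uniformly over $N$ and
$\mathbb B$. The Sobolev embedding theorem therefore gives
\[
\E\,\Gamma^2\le C,\qquad\text{where }\Gamma=\|\zeta_N\|_{C^2(\mathbb B)}.
\]

\emph{Part (a).} The bound \eqref{eq:maina} gives
$0\le\Delta_N\le N^{-1/2}\E\Gamma+C\log(2N)/N$. Suppose that the maximizer
$q_*=a_*^2$, $a_*\succeq0$, is unique. For $\eta>0$, there is $c_\eta>0$ with
$\Psi(a^2)\le\Psi(q_*)-c_\eta$ whenever $a\succeq0$ and $\|a-a_*\|\ge\eta$. So
for all $a\succeq0$ in $\mathbb B$,
\[
\hPsi(a^2)-\hPsi(q_*)\le
\max\Big(\frac{C\eta\Gamma}{\sqrt N},\ \frac{2\Gamma}{\sqrt N}-c_\eta\Big)
\le\frac{C\eta\Gamma}{\sqrt N}+\frac{\Gamma^2}{c_\eta N}.
\]
Thus $\limsup\sqrt N\Delta_N\le C\eta$ for every $\eta>0$.

\emph{Part (b).} We first show that, for $a\succeq0$ in $\mathbb B$ and $q=a^2$,
\begin{equation}\label{eq:increment}
|\zeta_N(a)-\zeta_N(a_*)|\le C\Gamma\|q-q_*\|.
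\end{equation}
Some care is needed because $q_*$ may be singular. Let $\Pi$ project onto its
kernel, and let $\delta=a-a_*$. For unit eigenvectors $u$ of $a$ and $u'$ of
$a_*$, with eigenvalues $\alpha,\beta\ge0$,
\[
u^\top\delta u'=(\alpha-\beta)\,u^\top u',\qquad
u^\top(q-q_*)u'=(\alpha+\beta)\,u^\top\delta u'.
\]
These identities give $(u^\top\delta u')^2\le|u^\top(q-q_*)u'|$, and also
$|u^\top\delta u'|\le|u^\top(q-q_*)u'|/\beta$ when $\beta>0$. Summing over two
eigenbases and using the symmetry of $\delta$,
\begin{equation}\label{eq:sqrt}
\|\delta\|^2\le k\|q-q_*\|,\qquad\|\delta-\Pi\delta\Pi\|\le C\|q-q_*\|.
\end{equation}
Let $\widehat X_i=\E[X_i\mid X_ia_*+W_i]$. By \eqref{eq:Psi} and
\eqref{eq:IMMSE}, the right derivative of $\theta\mapsto\Psi(q_*+\theta\Pi)$ at
$0$ is $\frac12\E\|\widehat X_1\Pi\|^2$. It cannot be positive, so
$\widehat X_i\Pi=0$ almost surely. Since $a_*\Pi=0$, direct differentiation gives
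\[
\nabla f_i(a_*)[\Pi\delta\Pi]=\langle\widehat X_i\Pi\delta\Pi,W_i\rangle=0.
\]
Taylor's theorem and \eqref{eq:sqrt} now prove \eqref{eq:increment}.

Nondegeneracy and \eqref{eq:increment} imply
$N\hPsi(q)\le N\hPsi(q_*)+C\Gamma^2-cN\|q-q_*\|^2$. Inserting this into
Lemma~\ref{lem:upper},
\begin{equation}\label{eq:weighted}
N\Delta_N\le C+\E\log\sum_{m\in\cM}e^{-cN\||m|-q_*\|^2}R_m.
\end{equation}
By Jensen's inequality, we may replace $R_m$ by $1$. Let
$\cS=\{Oq_*:O\text{ orthogonal}\}$, and note that
$\||m|-q_*\|=\|m-O_mq_*\|\ge\dist(m,\cS)$. The set $\cS$ is covered by
$CN^{k(k-1)/4}$ balls of radius $N^{-1/2}$, and by one ball if $q_*=0$. Since
$\cM$ is separated, at most $(2j+3)^{k^2}$ of its points lie within distance
$jN^{-1/2}$ of any one ball. Summing over $j\ge1$ bounds
$\sum_me^{-cN\dist(m,\cS)^2}$ by $C$ times the number of balls.
\end{proof}

\subsection{Models over compact groups}

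\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Identify $\cH$ with $\R^k$, and write the coordinates of $u\bullet v$ in an
orthonormal basis as $u^\top K_pv$. The adjoint of $\iota$ satisfies
$\iota^*(uv^\top)=u\otimes v$. So Assumption~\ref{ass:YWF}(a) says that the
self-adjoint operator $\cC=\iota\iota^*$ is given by
\[
\cC(T)=\sum_pK_pTK_p^\top=\sum_pK_p^\top TK_p.
\]
It commutes with transposition, and it is positive-definite on its range
$\cA=\iota(\cL)$. By injectivity,
$\|m\|^2=\langle\iota(m),\cC^{-1}\iota(m)\rangle$. By
Assumption~\ref{ass:YWF}(b), the map $T\mapsto|T|$ preserves $\cA$ and the
quadratic form $\langle T,\cC^{-1}T\rangle$.

Let $\theta_1<\cdots<\theta_r$ be the eigenvalues of $\cC^{-1}$ on $\cA$, with
eigenspaces $\cA_1,\ldots,\cA_r$. We claim that there are mutually orthogonal
projections $\Pi_j$ with $T=\Pi_jT\Pi_j$ for all $T\in\cA_j$. We construct them
in turn, assuming at step $j$ that $\cB=\cA_j\oplus\cdots\oplus\cA_r$ is closed
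under $|\cdot|$. This holds for $j=1$.

An element $T\in\cB$ lies in $\cA_j$ if and only if
$\langle T,\cC^{-1}T\rangle=\theta_j\|T\|^2$, and hence if and only if
$|T|\in\cA_j$. Let $P\in\cA_j$ be the sum of $|T|+|T^\top|$ over a basis of
$\cA_j$, and let $\Pi=\Pi_j$ project onto the range of $P$. Then $T=\Pi T\Pi$ on
$\cA_j$. Since $\cC(P)=P/\theta_j$, every $K_p$ and $K_p^\top$ preserves the
range of $P$. So $K_p$ commutes with $\Pi$, and left and right multiplication by
$\Pi$ preserve every $\cA_i$.

Suppose that $i>j$ and that $S=\Pi S\Pi\in\cA_i$ is symmetric. We show that
$S=0$. For $t\in\R$, let $T=P-tS$ and $T_\pm=(|T|\pm T)/2\in\cA$. Invariance of
the quadratic form gives $\langle T_-,\cC^{-1}T_+\rangle=0$. Pairing the identity
$\cC^{-1}T=\theta_iT-(\theta_i-\theta_j)P$ with $T_-$ then yields
\[
(\theta_i-\theta_j)\langle T_-,P\rangle
=\langle T_-,\cC^{-1}T_-\rangle-\theta_i\|T_-\|^2\le\theta_r\|T_-\|^2.
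\]
Since $T_-=\Pi T_-\Pi\succeq0$, the left side is at least $c\|T_-\|$, with $c>0$
independent of $t$. Thus $\|T_-\|$ never lies in $(0,c/\theta_r)$. It is
continuous in $t$ and vanishes at $t=0$, so $P-tS\succeq0$ for all real $t$. This
forces $S=0$.

Now take any $T\in\cA_i$ with $i>j$. The matrix $|T\Pi|\in\cB$ is symmetric and
fixed by $S\mapsto\Pi S\Pi$, and so is each of its components in
$\cA_j,\ldots,\cA_r$. By the previous paragraph, $|T\Pi|\in\cA_j$. Hence
$T\Pi\in\cA_j\cap\cA_i=\{0\}$, and the same argument for $T^\top$ gives
$\Pi T=0$. So later projections are orthogonal to $\Pi$. Moreover
$\cA_{j+1}\oplus\cdots\oplus\cA_r=\{T\in\cB:T\Pi=0\}$ is closed under $|\cdot|$,
which completes the induction.

Set $\Theta=\sum_j\theta_j^{1/4}\Pi_j$ and $\sigma(m)=\Theta\iota(m)\Theta$. By
the claim, $\sigma$ is an isometry and commutes with $|\cdot|$. Let $x(G)$ have
rows $(\Theta K_p\phi(G)_i)^\top$, indexed by $(i,p)$. Then
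\[
Q(x(G),x(G'))=\Theta\,\cC\Big(\frac1N\sum_i\phi(G)_i\phi(G')_i^\top\Big)\Theta
=\sigma(Q_\phi(G,G')).
\]

The free energy of a Gaussian observation model depends only on the prior and on
the inner products between noiseless observations. For the model of \cite{YWF25}
augmented by $\phi(G_*)_i\bullet\phi(G_*)_i+\sqrt{2N}z_{ii}$, $i\le N$, these
inner products are $\frac N2\|Q_\phi(G,G')\|^2$ after normalizing the noise. So
the augmented model has free energy $\cF$. By the chain rule and convexity of
relative entropy, the added observations increase the expected log-likelihood
ratio by between $0$ and $K/4$. This gives $0\le\cF-\cF_N\le K/(4N)$.

Both linear models have inner products $N\langle q,Q_\phi(G,G')\rangle$, so
$\Psi(\sigma(q))=\Psi_N(q)$. By Assumption~\ref{ass:YWF}(c), this kernel is
unchanged when $G$ and $G'$ are multiplied on the left by $G_*^{-1}$. Invariance
of Haar measure then shows that $\bPsi(\sigma(q))$ does not depend on $G_*$.
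\end{proof}

\section{Proofs for group synchronization}

Let $k=\sum_\ell k_\ell$, and let $X$ stack the $k\times k$ blocks
$X_i=\diag(\lambda_\ell^{1/4}\phi_\ell(g_i))_{\ell\le L}$. In \eqref{eq:model},
the blocks $X_iX_i^\top$ are deterministic, and averaging block $(i,j)$ with the
transpose of block $(j,i)$ recovers \eqref{eq:GS}. The two models therefore have
the same mutual information, and
$N^{-1}I(G_*;Y)=\sum_\ell\lambda_\ell k_\ell/4-\cF$.

Every overlap is block-diagonal. So if $q\succeq0$ has diagonal blocks
$\sqrt{\lambda_\ell}\,q_\ell$ and remaining part $q_{\mathrm{off}}$, then
\eqref{eq:Psi} gives
\begin{equation}\label{eq:blocks}
\Psi(q)=\Psi_\gs(q_1,\ldots,q_L)-\frac14\|q_{\mathrm{off}}\|^2.
\end{equation}

\subsection{The scalar replica formula}

\begin{proof}[Proof of Theorem~\ref{thm:GSscalar}]
At $\gamma=tI$, the joint law of $(g,y)$ is invariant under
$(g,y)\mapsto(gh,(y_\ell\phi_\ell(h))_\ell)$ for each $h\in\cG$. So the symmetric
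matrix $\sM_\ell(tI)$ commutes with $\phi_\ell(\cG)$. Its eigenspaces are
invariant subspaces, so it is scalar by real-irreducibility. We may thus apply
Theorem~\ref{thm:scalar} to the term $J$ in \eqref{eq:Psigs}. For the other
terms, we use that for every $s$,
\begin{equation}\label{eq:quantilenorm}
\|q_\ell-s_\ell I\|^2=\frac{k_\ell}{\bar k}\sum_j(s^j_\ell-s_\ell)^2.
\end{equation}
Taking $s_\ell=1$ proves the stated inequality. If $q$ is a maximizer, every
$s^j$ must then minimize $\cI$, which gives the uniqueness claim. The limit
follows from \eqref{eq:blocks} and Theorem~\ref{thm:product}(a).
\end{proof}

It follows that $\Delta_N$ has the same meaning in Theorems~\ref{thm:product}
and~\ref{thm:GSrates}. For a minimizer $s$ of $\cI$, put
$q_*=\diag(\sqrt{\lambda_\ell}\,s_\ell I)$. By \eqref{eq:blocks},
\eqref{eq:quantilenorm}, and Theorem~\ref{thm:GSscalar}, $q_*$ is the unique
maximizer of $\Psi$ if $s$ is unique, and it is nondegenerate if $\lambda$ is
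regular. So Theorem~\ref{thm:product} gives all upper bounds in
Theorem~\ref{thm:GSrates}, except in the case $d=0$, $s\ne0$ of part (b).

\subsection{First-order transitions}

\begin{proof}[Proof of Theorem~\ref{thm:GSrates}(a)]
Only the lower bound at a transition remains. Let $s,s'$ be minimizers with
$s_\ell>s'_\ell$. Regard $\cI_*=\min\cI$ and $I_N=N^{-1}I(G_*;Y)$ as functions of
$\lambda_\ell$ alone. In the variables $t_\ell=\lambda_\ell s_\ell$,
\begin{equation}\label{eq:tform}
\cI=i(t)+\sum_\ell\frac{k_\ell}{4}\Big(\lambda_\ell-2t_\ell
+\frac{t_\ell^2}{\lambda_\ell}\Big),
\end{equation}
whose derivative in $\lambda_\ell$ at fixed $t$ is $k_\ell(1-s_\ell^2)/4$. Using
the two minimizers as test points at $\lambda_\ell+\eta$ and $\lambda_\ell-\eta$,
respectively, gives for small $\eta>0$
\[
\cI_*(\lambda_\ell+\eta)+\cI_*(\lambda_\ell-\eta)
\le2\cI_*(\lambda_\ell)-c\eta+C\eta^2.
\]

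By the I-MMSE relation, $I_N'$ is the Bayes risk for estimating the matrices
$\phi_\ell(g_i)\phi_\ell(g_j)^\top$, $i<j$, under the loss equal to $(2N^2)^{-1}$
times the total squared error. For any posterior-mean estimator, this loss is at
most $k_\ell$. The joint laws of $(G_*,Y)$ at two nearby values of $\lambda_\ell$
that differ by $\eta$ have Kullback--Leibler divergence at most $CN\eta^2$. By
Pinsker's inequality, their total variation distance is at most $C\sqrt N\eta$.
Using the Bayes estimator for each value at the other shows that $I_N'$ is
locally $C\sqrt N$-Lipschitz. Since $I_N\le\cI_*$ everywhere,
\[
2I_N(\lambda_\ell)\le I_N(\lambda_\ell+\eta)+I_N(\lambda_\ell-\eta)
+C\sqrt N\eta^2\le2\cI_*(\lambda_\ell)-c\eta+C'\sqrt N\eta^2.
\]
Taking $\eta$ to be a small multiple of $N^{-1/2}$ gives
$\Delta_N\ge c'N^{-1/2}$.
\end{proof}

\subsection{Regular signal strengths}

\begin{proof}[Proof of Theorem~\ref{thm:GSrates}(b)]
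\emph{Lower bounds.} We use \eqref{eq:sumrule} with $q=q_*$. If $s=0$, the
integrand is $N^{-2}\E\|\langle xx^\top\rangle_t\|^2$. This is at least $c/N$,
because the diagonal blocks of $xx^\top$ are deterministic.

For $s\ne0$, we use Le Cam's two-point argument. Given $h\in\cG$, set
$H=\diag(\phi_\ell(h))_\ell$ and $\delta=\|q_*H-q_*\|$. The pairs $(X,Y_t)$ and
$(XH,Y_t)$ have the same first marginal. Given that the first coordinate is $x$,
their second coordinates are Gaussian with identity covariance, and the squared
distance between the means is
\[
(1-t)\|x(H^\top-I)q_*^{1/2}\|^2
=(1-t)N\sum_\ell\lambda_\ell s_\ell\|\phi_\ell(h)-I\|^2\le C(1-t)N\delta^2.
\]
So there is $c_0>0$ such that the two pairs are within total variation distance
$1/4$ whenever $(1-t)N\delta^2\le c_0$. The posterior sample $x$ is generated
from $Y_t$ alone, so the same bound holds for the laws of $Q=Q(x,X)$ and
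$Q(x,XH)=QH$.

The events $\|Q-q_*\|<\delta/2$ and $\|QH-q_*\|<\delta/2$ are disjoint, and their
probabilities differ by at most $1/4$. The first thus has probability at most
$5/8$, and
\[
\E\big\langle\|Q(x,X)-q_*\|^2\big\rangle_t\ge\frac{3\delta^2}{32}
\qquad\text{whenever }(1-t)N\delta^2\le c_0.
\]
Since the representations are non-trivial, some $h$ has $\delta>0$. Integrating
over $1-t\le c/N$ gives $\Delta_N\ge c'/N$. If $d>0$, then $\cG^\circ$ contains a
non-trivial one-parameter subgroup, so $\delta$ takes every sufficiently small
value. Choosing $\delta^2=c/(1+N(1-t))$ for each $t$ gives
$\Delta_N\ge c'\log(1+N)/N$.

\emph{Upper bound when $d=0$ and $s\ne0$.} We refine \eqref{eq:weighted}, with
the set $\cM$ of Appendix~\ref{app:product}. The matrices $m,a_m,b_m$ are
block-diagonal. Let a superscript $\circ$ denote restriction to the blocks with
$s_\ell>0$. Then $a_*^\circ$ is invertible, and $\xi=X_1^\circ$ takes finitely
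many values, all invertible. Let $P_b$ be the law of $\xi b$ plus standard
Gaussian noise, and let $\sH$ be the Hellinger distance, normalized by
$\sH^2(P,P')=1-\int\sqrt{\ud P\,\ud P'}$. We claim that, for $b$ in a bounded
set,
\begin{equation}\label{eq:identifiable}
\sH(P_b,P_{a_*^\circ})\ge c\,\dist(b,\cG^\circ a_*^\circ).
\end{equation}

Otherwise, the ratio of the two distances tends to $0$ along a sequence
$b_j\to b$. Then $\xi b$ and $\xi a_*^\circ$ have the same law, and comparing
atoms shows that $b\in\cG^\circ a_*^\circ$. Since $P_{Hb_j}=P_{b_j}$ for
$H\in\cG^\circ$, we may assume that $b=a_*^\circ$. We may also assume that
$(b_j-b)/\|b_j-b\|$ converges to some $e\ne0$. Differences of characteristic
functions are bounded by a constant times $\sH$, so
\[
\E\big[\langle u,\xi e\rangle\exp(\sqrt{-1}\,\langle u,\xi a_*^\circ\rangle)\big]=0
\qquad\text{for all }u.
\]
Exponentials with distinct frequencies are linearly independent over the
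polynomials. Hence $\xi e=0$ and $e=0$, a contradiction. This proves
\eqref{eq:identifiable}.

Write $\sH_m=\sH(P_{b_m^\circ},P_{a_m^\circ})$ and $r_m=\||m|-q_*\|$. By
\eqref{eq:sqrt}, $\|a_m^\circ-a_*^\circ\|\le Cr_m$, and so
$\sH(P_{a_m^\circ},P_{a_*^\circ})\le Cr_m$. The triangle inequality and
\eqref{eq:identifiable} give
$\dist(b_m^\circ,\cG^\circ a_*^\circ)\le C(\sH_m+r_m)$. Also
$m^\circ=b_m^\circ a_m^\circ$, and the other blocks of $m$ have total norm at
most $r_m$. Therefore
\[
\dist(m,\cS)\le C(\sH_m+r_m)
\]
for the finite set $\cS=\{\diag(\phi_\ell(h))_\ell\,q_*:h\in\cG\}$.

Hellinger affinities multiply over independent blocks, and they can only increase
when coordinates are discarded. So $\E R_m^{1/2}\le e^{-N\sH_m^2}$. By
subadditivity of the square root and Jensen's inequality,
\[
\E\log\sum_me^{-cNr_m^2}R_m\le2\log\sum_me^{-cNr_m^2/2}\,\E R_m^{1/2}
\le2\log\sum_me^{-c'N\dist(m,\cS)^2}\le C.
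\]
The last step is the counting argument of Appendix~\ref{app:product}. Now
\eqref{eq:weighted} gives $N\Delta_N\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GSrates}(c)]
Set $\theta_\ell=k_\ell/(4\lambda_\ell)$, $u_\ell=t_\ell^2$, and
$\psi(t)=\frac12\sum_\ell k_\ell t_\ell-i(t)$. The function
$V(\theta)=\max_t\{\psi(t)-\langle\theta,u\rangle\}$ is finite, convex, and
coordinatewise non-increasing on $(0,\infty)^L$. By \eqref{eq:tform}, for every
$t$ and every $\eta$ with $\theta+\eta\in(0,\infty)^L$,
\begin{equation}\label{eq:gap}
\cI-\min\cI=V(\theta)-\psi(t)+\langle\theta,u\rangle
\ge V(\theta)-V(\theta+\eta)-\langle\eta,u\rangle.
\end{equation}
Almost every $\theta$ has the following two properties.
\begin{enumerate}[(i)]
\item $V$ has a second-order Taylor expansion at $\theta$. This is Alexandrov's
theorem on convex functions.
\item If $\partial_\ell V(\theta)=0$, then $V(\theta-\tau e_\ell)=V(\theta)$ for
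some $\tau>0$. Indeed, on a line parallel to the coordinate vector $e_\ell$, the
function $V$ is convex and non-increasing, so at most one point violates this.
Fubini's theorem then applies.
\end{enumerate}
Fix such a $\theta$, a maximizer $t_*$, and a bounded range for $t$. Then
$\nabla V(\theta)=-u_*$. By (i), the right side of \eqref{eq:gap} is at least
$-\langle\eta,u-u_*\rangle-C\|\eta\|^2$ for small $\eta$. Taking $\eta$ to be a
small fixed multiple of $u_*-u$ gives $\cI-\min\cI\ge c\|u-u_*\|^2$. This is at
least $c\,t_{*\ell}^2(t_\ell-t_{*\ell})^2$, which controls each coordinate with
$t_{*\ell}>0$.

If $t_{*\ell}=0$, then (ii) and \eqref{eq:gap} with $\eta=-\tau e_\ell$ give
$\cI-\min\cI\ge\tau t_\ell^2$. So $\cI$ grows quadratically from its minimizer on
bounded sets. For large $t$, the same follows from $i\ge0$.
\end{proof}

\section{Proofs for sublinear rank}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
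The model is the symmetrization of \eqref{eq:model} with $X=\lambda^{1/4}U$,
$n=N$, and $k=M$, and it has the same mutual information. Write $\alpha=M/N$ and
$\beta=\sqrt{\alpha\log(e/\alpha)}$, so that $\alpha\le\beta\le1$. Let $\cI_*$ be
the minimum in the theorem.

\emph{The potential.} Let $\xi$ be a row of $U$. Its entries are i.i.d., so
$\sM_1(tI)$ is scalar and $J(tI)=Mi(t)$. If $q\succeq0$ has eigenvalues
$s_1,\ldots,s_M$, then \eqref{eq:Psi} and Theorem~\ref{thm:scalar} give
\[
\Psi(\sqrt\lambda\,q)=\frac{\lambda Mv^2}{4}-\frac\lambda4\|q-vI\|^2-J(\lambda q)
\le\sum_{j=1}^M\Big(\frac{\lambda v^2}{4}-\frac\lambda4(v-s_j)^2-i(\lambda s_j)\Big),
\]
with equality for scalar $q$. Hence $\Psi_*:=\sup\Psi=M(\lambda v^2/4-\cI_*)$,
and $\Psi_*\ge\Psi(0)=0$. Also $\E\|Q(X,X)\|^2=\lambda Mv^2+O(M\alpha)$. In view
of \eqref{eq:F} and $\cF\ge\Psi_*$, it suffices to show that
$\cF\le\Psi_*+CM\beta$.

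\emph{Conditioning the prior.} By the operator norm bound for matrices with
independent centered sub-Gaussian entries \cite[Theorem 4.4.5]{Ver18}, the event
$\Omega=\{\|X\|_\op\le C_0\sqrt N\}$ has probability $p\ge1-e^{-N}$ for some
$C_0=C_0(\lambda,B)$. Let primes denote quantities for the prior conditioned on
$\Omega$. This is not a product prior, but Theorem~\ref{thm:main} applies to it.
Since $\mathbf 1_\Omega$ is a function of $X$, we have
$I(X;Y)\ge I(X;Y\mid\mathbf 1_\Omega)\ge p\,I(X;Y\mid\Omega)$. So \eqref{eq:F}
gives
\[
\cF\le p\cF'+\frac14\,\E\big[\|Q(X,X)\|^2\,\mathbf 1_{\Omega^c}\big]
\le p\cF'+CM^2e^{-N}\le p\cF'+CM\beta.
\]

All overlaps of the conditioned prior have operator norm at most $C_0^2$. Let
$\cM$ be a maximal subset of them that is $\sqrt\alpha$-separated in operator
norm. Then $\log|\cM|\le CM^2\log(e/\alpha)$ by a volume bound,
$D'\le C_0^2\sqrt M$, and we may take $\epsilon^2=M\alpha$. Moreover
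$\Lambda'_b\le\Lambda_b/p$, so $\bPsi{}'\le\bPsi+1/N$ on $\Omega$. Applying
\eqref{eq:mainb},
\[
p\cF'\le\E\Big[\mathbf 1_\Omega\max_{m\in\cM}\bPsi(|m|)\Big]+CM\beta
\le\Psi_*+\E\max_{m\in\cM}\big(\bPsi(|m|)-\Psi(|m|)\big)_++CM\beta.
\]

\emph{Concentration in the signal.} For $q=|m|$ with $m\in\cM$, the function
$X\mapsto\bPsi(q)$ is convex, being an average of logarithms of integrals of
exponentials of affine functions. Its Lipschitz constant is at most
$N^{-1}\max_x\|xq\|\le C\sqrt\alpha$, where $x$ ranges over the support of $\mu$.
A convex $1$-Lipschitz function $f$ of independent variables in $[0,1]$ satisfies
$\P[f>\E f+u]\le e^{-u^2/2}$ \cite[Theorem 6.10]{BLM13}. After rescaling, a union
bound shows that the last expectation above is at most
$C\sqrt{\alpha(1+\log|\cM|)}\le CM\beta$.
\end{proof}

{\small
\begin{thebibliography}{PWBM18}

\bibitem[BKR26]{BKR26}
J.~Barbier, J.~Ko, and A.~A. Rahman.
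A multiscale cavity method for sublinear-rank symmetric matrix factorization.
\emph{Math. Stat. Learn.} 9:1--68, 2026. arXiv:2403.07189.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[BM19]{BM19}
J.~Barbier and N.~Macris.
The adaptive interpolation method: a simple scheme to prove replica formulas in
Bayesian inference. \emph{Probab. Theory Related Fields} 174, 2019.

\bibitem[CMX22]{CMX22}
H.-B. Chen, J.-C. Mourrat, and J.~Xia.
Statistical inference of finite-rank tensors. \emph{Ann. H. Lebesgue} 5, 2022.

\bibitem[EK18]{EK18}
A.~El~Alaoui and F.~Krzakala.
Estimation in the spiked Wigner model: a short proof of the replica formula.
arXiv:1801.01593, 2018.

\bibitem[EKJ17]{EKJ17}
A.~El~Alaoui, F.~Krzakala, and M.~I. Jordan.
Finite size corrections and likelihood ratio fluctuations in the spiked Wigner
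model. arXiv:1710.02903, 2017.

\bibitem[Gor85]{Gor85}
Y.~Gordon. Some inequalities for Gaussian processes and applications.
\emph{Israel J. Math.} 50, 1985.

\bibitem[GSV05]{GSV05}
D.~Guo, S.~Shamai, and S.~Verd\'u.
Mutual information and minimum mean-square error in Gaussian channels.
\emph{IEEE Trans. Inform. Theory} 51, 2005.

\bibitem[Gue03]{Gue03}
F.~Guerra. Broken replica symmetry bounds in the mean field spin glass model.
\emph{Comm. Math. Phys.} 233, 2003.

\bibitem[KXZ16]{KXZ16}
F.~Krzakala, J.~Xu, and L.~Zdeborov\'a.
Mutual information in rank-one matrix estimation. arXiv:1603.08447, 2016.

\bibitem[LM19]{LM19}
M.~Lelarge and L.~Miolane.
Fundamental limits of symmetric low-rank matrix estimation.
\emph{Probab. Theory Related Fields} 173, 2019.

\bibitem[MR26]{MR26}
R.~H. Morsi and A.~A. Rahman.
Equivalence of fixed-rank and rank-one even-order symmetric tensor factorization.
arXiv:2609.06971, 2026.

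\bibitem[PBM23]{PBM23}
F.~Pourkamali, J.~Barbier, and N.~Macris.
Matrix inference in growing rank regimes. arXiv:2306.01412, 2023.

\bibitem[PV06]{PV06}
D.~P. Palomar and S.~Verd\'u.
Gradient of mutual information in linear vector Gaussian channels.
\emph{IEEE Trans. Inform. Theory} 52, 2006.

\bibitem[PWBM18]{PWBM18}
A.~Perry, A.~S. Wein, A.~S. Bandeira, and A.~Moitra.
Message-passing algorithms for synchronization problems over compact groups.
\emph{Comm. Pure Appl. Math.} 71, 2018.

\bibitem[Ree20]{Ree20}
G.~Reeves. Information-theoretic limits for the matrix tensor product.
\emph{IEEE J. Sel. Areas Inform. Theory} 1, 2020. arXiv:2005.11273.

\bibitem[RPD18]{RPD18}
G.~Reeves, H.~D. Pfister, and A.~Dytso.
Mutual information as a function of matrix SNR for linear Gaussian channels.
\emph{Proc. IEEE Int. Symp. Inform. Theory}, 2018.

\bibitem[Ver18]{Ver18}
R.~Vershynin. \emph{High-Dimensional Probability}.
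Cambridge University Press, 2018.

\bibitem[VG06]{VG06}
S.~Verd\'u and D.~Guo. A simple proof of the entropy-power inequality.
\emph{IEEE Trans. Inform. Theory} 52, 2006.

\bibitem[YWF25]{YWF25}
K.~Y. Yang, T.~L.~H. Wee, and Z.~Fan.
Asymptotic mutual information in quadratic estimation problems over compact
groups. \emph{Inf. Inference} 14(3):iaaf024, 2025. arXiv:2404.10169.

\end{thebibliography}
}

\end{document}
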